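\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}
\newcommand{\re}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dist}{\operatorname{dist}}

\title{Robustly aperiodic minima of Markov and Lagrange spectra of geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Answering a question of Yoccoz, Moreira proved that the Markov and Lagrange spectra of a surface horseshoe and a typical function begin with an isolated value, given by a periodic orbit. We show that the corresponding statement for geodesic flows is false. In every dimension $n\ge3$ there are a closed manifold with a smooth metric of negative curvature and a $C^1$-open set of height functions for which the minimum of the spectra is not isolated and is not realized by any closed geodesic.
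\end{abstract}

\section{Introduction}

To an irrational number $\alpha$ one attaches the constant
$$k(\alpha)=\limsup_{q\to\infty}\ \frac1{q\,\dist(q\alpha,\mathbb Z)} .$$
The finite values of $k$ form the classical \emph{Lagrange spectrum}. By the theorems of Hurwitz and Markov (see \cite{CF}), its smallest element is $\sqrt5$, and this element is isolated. Geometrically, $k(\alpha)$ measures the asymptotic height of a geodesic in the modular surface, and $\sqrt5$ is the height of the lowest geodesic, which is closed.

This description makes sense for any closed Riemannian manifold $(N,g)$ of negative curvature and any continuous height function $f\colon N\to\re$. For a complete unit speed geodesic $\gamma$ put
$$m_f(\gamma)=\sup_{s\in\re}f(\gamma(s)),\qquad \ell_f(\gamma)=\limsup_{s\to+\infty}f(\gamma(s)).$$
The sets of values of $m_f$ and $\ell_f$ are the \emph{Markov spectrum} $M(f,g)$ and the \emph{Lagrange spectrum} $L(f,g)$. Spectra of geodesic flows have been studied for the height in a cusp \cite{HP,PP} and for typical functions \cite{MR}.

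There are similar spectra for a diffeomorphism and a function on its phase space \cite{CMM,LM}. For a horseshoe of a $C^2$ surface diffeomorphism, Moreira \cite{Mo} proved that there is an open set of functions, dense in the smooth topology, for which the common minimum of the two spectra is isolated and comes from a periodic orbit. This answered a question asked by Yoccoz in 1998. When the supremum along an orbit is replaced by the time average, periodic orbits are again typically optimal, for Lipschitz functions over expanding or hyperbolic maps \cite{Co,HLMXZ}. In that setting Yuan and Hunt \cite{YH} had shown that a non-periodic measure is never optimal for an open set of functions.

These results suggest that, for a typical height function, the lowest geodesic of a negatively curved manifold should be closed. We prove that this is not so.

\medskip
\noindent{\bf Main Theorem.} \emph{For every $n\ge3$ there are a closed $n$-manifold $N$, a $C^\infty$ metric $g$ on $N$ of negative sectional curvature, a non-closed geodesic $\gamma_*$ and a nonempty open set $\mathcal U\subset C^1(N,\re)$ such that, for every $f\in\mathcal U$:}
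\begin{enumerate}
\item[(a)] $\min L(f,g)=\min M(f,g)=m_f(\gamma_*)$;
\item[(b)] \emph{every geodesic $\gamma$ with $m_f(\gamma)=\min M(f,g)$ has $\gamma_*$ or its reverse in its orbit closure; in particular it is not closed;}
\item[(c)] \emph{the minimum is an accumulation point of both spectra.}
\end{enumerate}

\noindent{\bf Remark.} The set $\mathcal U$ meets $C^r(N,\re)$ in a nonempty open set for every $r\le\infty$. In dimension three, $N$ can be any closed hyperbolic manifold containing an embedded two-sided closed totally geodesic surface. In all dimensions $g$ can be taken arbitrarily $C^1$-close to a hyperbolic metric. As in \cite{Mo}, the dynamics is fixed and the function varies. Our metric is special, and we do not decide what happens for a generic pair $(g,f)$, or when $n=2$.
\medskip

The proof rests on two features of the problem. First, a function on $N$ does not see the direction in which a geodesic is traversed. Periodic competitors are normally obtained by closing an orbit segment between two returns to the highest point. We arrange that the useful returns happen with the opposite orientation, so that they cannot be closed up. Second, in dimension at least three there is room for a weakly hyperbolic direction. A geodesic which commits a combinatorial error is pushed slightly in that direction. The displacement decays so slowly that it still dominates when the geodesic comes back near the highest point.

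The geodesic $\gamma_*$ is coded by a hierarchical word, in which each level leaves blanks to be filled at later levels and is labelled so as to be locally recognizable. These devices are familiar from Toeplitz sequences and from aperiodic tilings \cite{Ro}. The metric is a perturbed warped product \cite{BO}.

\section{Preliminaries from hyperbolic geometry}

Let $N$ be a closed hyperbolic $n$-manifold containing an embedded two-sided closed totally geodesic hypersurface $\Sigma$. We assume that $\pi_1\Sigma$ has a non-elementary subgroup preserving a plane $\HH^2\subset\HH^{n-1}=\widetilde\Sigma$, which is automatic if $n=3$. The arithmetic manifolds of \cite{Mi} give examples for all $n\ge3$.

High even powers of two elements of this subgroup generate a Schottky group which preserves the orientation of $\HH^2$ and whose limit set has upper box dimension less than $1/10$. Every non-cyclic subgroup of a torsion-free hyperbolic group contains a free group of rank two which is malnormal and quasiconvex in the ambient group \cite[Theorem C]{Ka}. A free group of rank two contains malnormal subgroups of rank four \cite{Ji}. So our Schottky group contains a free group $\Gamma$ of rank four which is malnormal and quasiconvex in $\pi_1\Sigma$. The translates of its limit set by distinct cosets are then disjoint \cite{GMRS}.

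Choose Schottky generators $a,a',c,d$ of $\Gamma$ and a point $o\in\HH^2$. For a reduced word $w$, let $|w|$ be its length and $\|w\|=\dist(o,wo)$. There is an integer $C_0\ge1$ such that
\begin{equation}\label{qi}
|w|/C_0\le\|w\|\le C_0|w|,\qquad \|w\|-C_0\le\|ww'\|\le\|w\|+C_0|w'|
\end{equation}
whenever $ww'$ is reduced.

Let $\Omega\subset T^1\Sigma$ be the compact set of vectors tangent to the projections of the geodesics with both endpoints in the limit set of $\Gamma$. The following facts are standard consequences of the disjointness just mentioned. The set $\Omega$ is locally maximal for the geodesic flow. Its orbits correspond bijectively to bi-infinite reduced words modulo the shift, and inverting a word reverses the geodesic. Each letter marks a vector on the geodesic, and consecutive marked vectors are at most $C_0$ apart along it. Finally, there is $C_1$ with the following property for large $m$:
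\begin{itemize}
\item[(E)] if a vector of $\Omega$ is within $e^{-C_1m}$ of the vector marked by a letter of a word $\omega$, then its word contains the subword of $\omega$ of length $2m+1$ centred at that letter.
\end{itemize}

The cylinders of the limit set lie in disjoint arcs of the circle. Hence, of two letters which may follow a given letter, one \emph{turns to the left} of the other. This depends only on the three letters involved.

We shall construct two infinite reduced words $\xi^+,\xi^-$, called the \emph{rays}, and set
$$p=(\xi^-)^{-1}c\,\xi^+ .$$
Let $\gamma_*$ be the geodesic of $\Sigma$ coded by $p$. Let $X\subset\Omega$ be the closure of the set of vectors tangent to $\gamma_*$, in either direction, and let $\pi(X)\subset\Sigma$ be its projection.

A \emph{passage} of a bi-infinite reduced word $\omega$ is an occurrence of $c$ or $c^{-1}$. After inverting $\omega$ if necessary, we write it as $\omega=(\omega^-)^{-1}c\,\omega^+$, and we call $\omega^+$ and $\omega^-$ the \emph{sides} of the passage. If $\omega^\pm\ne\xi^\pm$, this side \emph{deviates} at the first letter where the two differ. Its \emph{depth} is $\|w\|$, where $w$ is their longest common prefix. A side which does not deviate has depth $\infty$. The depth of the passage is the smaller of the depths of its sides.

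A deviating side is \emph{good} if it is $\omega^+$ and turns to the left of $\xi^+$, or if it is $\omega^-$ and turns to the right of $\xi^-$. Otherwise it is \emph{bad}. Notice that \emph{a turn which is bad on one side is good on the other}.

Let $(s,r)$ be Fermi coordinates in $\HH^2$ along the lift of $\gamma_*$ given by the central passage of $p$, with $r>0$ on the left. A computation in the upper half-plane shows that a passage of large depth gives a geodesic with equation
\begin{equation}\label{offset}
\tanh r=\frac{\lambda^+e^{s}+\lambda^-e^{-s}}{1+\lambda^+\lambda^-}.
\end{equation}
Here $|\lambda^\pm|$ is comparable to $\exp(-\text{depth of }\omega^\pm)$, and $\lambda^\pm$ is positive for a good side and negative for a bad one.

\begin{prop}\label{thin}
Let $\delta>0$ be small. If $v\in T^1\Sigma$ and $\dist(v,X)\ge\delta$, then at least half of the unit geodesic segment issuing from $v$ is at distance at least $\delta^2$ from $\pi(X)$. Moreover, at almost every point of $\gamma_*$ the only vectors of $X$ are the two tangent to $\gamma_*$.
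\end{prop}

\begin{proof}
Lift the segment to a segment $I\subset\HH^{n-1}$. By the bound on the dimension of the limit set, for every small $\epsilon$ there are $O(\epsilon^{-1/5})$ lifted geodesics of $X$ such that, near $I$, every other one is $O(\epsilon)$-close to one of them. Take $\epsilon=\delta^2$. If two points of $I$ at distance $l$ are $O(\delta^2)$-close to the same geodesic of $X$, then $\dist(v,X)=O(\delta^2/l)$, so $l=O(\delta)$. Thus the points of $I$ within $\delta^2$ of $\pi(X)$ have measure $O(\delta^{3/5})$.

Now let $I$ be a unit segment of $\gamma_*$. The same covering shows that the points where $I$ meets a geodesic of $X$ at an angle at least $\theta>0$ have measure $O(\epsilon^{4/5}/\theta)$ for every small $\epsilon$. Hence they have measure zero.
\end{proof}

\section{Proofs}

\noindent{\bf Construction of the word $p$.} Put
$$K=100C_0^2,\qquad \tau_k=k!,\qquad \sigma_k=\frac{\tau_k}{4C_0},\qquad m_k=20K\tau_{k-1},$$
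and let $k_0$ be large. At level $k$, the \emph{front} side is the $+$ side if $k$ is even and the $-$ side if $k$ is odd. The other side is the \emph{back} side. Let $c_k=c$ for even $k$ and $c_k=c^{-1}$ for odd $k$. Thus a passage, possibly after inversion, reads $(\text{back})^{-1}c_k\,(\text{front})$.

A \emph{template} is a word in which some letters are \emph{blanks}. A blank is to be filled either from $\{a,a'\}$ or from $\{a^{-1},a'^{-1}\}$. An \emph{instance} of a template is obtained by filling all its blanks. To \emph{flip} a filled blank is to replace its letter by the other possible one.

For every $k\ge k_0-2$ we construct templates $T_{k,0},\dots,T_{k,I_k}$ and a word $Z_k$, and we put
\begin{equation}\label{HG}
H_k=T_{k,0}^{-1}c_k^{-1}\,T_{k,1}^{-1}c_k^{-1}\cdots T_{k,I_k}^{-1}c_k^{-1},\qquad G_k=H_kZ_kH_k^{-1}.
\end{equation}
Here $I_k$ is the least integer for which $|H_k|\ge K\tau_{k+2}/2$. The copy of $T_{k,i}^{-1}$ in $H_k$ is called a \emph{slot} of level $k$ and \emph{class} $i$. The two copies of $H_k$ in $G_k$, each read from its end of $G_k$ towards the middle, are the \emph{halves} of $G_k$. The following properties will hold.
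\begin{itemize}
\item[(T1)] $K\tau_k\le|T_{k,i}|<3K\tau_k$, $\ K\tau_{k+2}\le|G_k|\le2K\tau_{k+2}$, and $I_k\le(k+2)^2$.
\item[(T2)] $T_{k,0}$ and $Z_k$ have no blanks. For $i\ge1$, the blanks of $T_{k,i}$ are divided into a \emph{name field}, with at least $k$ blanks, and at least $k+2$ \emph{open} blanks. All but a proportion $5/K$ of the letters of $T_{k,i}$ are within $3K\tau_{k-2}$ letters of an open blank.
\end{itemize}

Once $H_k$ is defined, we fill it from left to right to obtain the \emph{reference word} $R_k$, which will be a prefix of the front ray of level $k$. In the slots which meet the first $\tau_{k+1}$ letters, each blank receives the letter for which a flip would be a bad deviation from this ray. In the other slots, each blank receives the letter for which a flip would be a good deviation. The \emph{depth} of a position in $R_k$ is $\|w\|$, where $w$ is the prefix before it.

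For $k=k_0-2$ and $k=k_0-1$ we read $d$ instead of $c_k$ in \eqref{HG}. We take $T_{k,0}=a^{K\tau_k}$ and $Z_k=a$, and for $i\ge1$ we let $T_{k,i}$ be a string of $K\tau_k$ blanks with values in $\{a,a'\}$, of which $k$ form the name field. We also put $B_{k_0-1,*}=T_{k_0-2,0}^{-1}d^{-1}$.

Now let $k\ge k_0$. Call \emph{usable} the open blanks of $R_{k-2}$ whose flip is good and the open blanks of $R_{k-1}$ whose flip is bad. By (T1) and (T2), in each of these two words all but $6\tau_k/K$ of the first $\tau_k$ positions are within $3K\tau_{k-3}$ letters of a usable blank. By \eqref{qi}, each point of the interval $[2\sigma_k,4\sigma_k]$ is within $C_0$ of the depth of one of these first positions. Therefore, outside a set of measure $24C_0\tau_k/K\le\sigma_k$, each point of this interval is within $4C_0K\tau_{k-3}$ of the depth of a usable blank in both words.

Since $\sigma_k/\tau_{k-3}$ is of order $k^3$, we can choose usable blanks $e_{k,i}$ in $R_{k-2}$ and $b_{k,i},b_{k,*}$ in $R_{k-1}$, for $i\le J=(k+2)^2$, whose depths lie in $[2\sigma_k,4\sigma_k)$ and increase in the order
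\begin{equation}\label{order}
e_{k,0},\ b_{k,1},\ e_{k,1},\ b_{k,2},\ \dots,\ b_{k,J},\ e_{k,J},\ b_{k,*},
\end{equation}
by at least $\tau_{k-3}$ at each step. They all lie among the first $\tau_k$ letters.

Let $F_{k,i}$ be the prefix of $R_{k-2}$ which ends with the letter following the slot containing $e_{k,i}$, with $e_{k,i}$ flipped. Define $B_{k,i}$ and $B_{k,*}$ in the same way from $R_{k-1}$ and the blanks $b_{k,i},b_{k,*}$. These words have length at most $2\tau_k$. We now define:
\begin{itemize}
\item $T_{k,0}$ is a copy of $G_{k-2}$ whose first half begins with $F_{k,0}$ and whose second half is $R_{k-2}$;
\item for $i\ge1$, $T_{k,i}=G\,B_{k,i}^{-1}$, where $G$ is a copy of $G_{k-2}$ whose first half begins with $F_{k,i}$ and whose second half begins with $B_{k-1,*}$;
\item $Z_k$ is a copy of $G_{k-1}$ both of whose halves begin with $B_{k,*}$.
\end{itemize}
The slots of these copies of $G_{k-2}$ and $G_{k-1}$ which have not been filled by these prescriptions are called \emph{private}. We fill their name fields so that private slots of the same level and class have different names, all different from the name in the corresponding slot of the reference word. This is possible because at most $2(j+4)^2+4<2^j$ names are needed at level $j$.

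In $T_{k,0}$ and $Z_k$ we fill the remaining blanks arbitrarily. In $T_{k,i}$, $i\ge1$, the open blanks of one private slot become the name field, and those of the other private slots remain open. These other private slots contain all but $4\tau_k+o(\tau_k)$ of the letters of $T_{k,i}$, which gives (T2). Property (T1) is immediate, and we discard the templates with $i>I_k$.

All the words obtained are reduced. Since $R_k$ begins with $T_{k,0}^{-1}$, which begins with $R_{k-2}$, we may define
$$\xi^+=\lim R_{2j},\qquad \xi^-=\lim R_{2j+1}.$$

It may help to keep in mind the word $c_kT_{k,i}\,c_kT_{k,i-1}\cdots c_kT_{k,0}\,c_k^{-1}$. Each $T_{k,i}$ with $i\ge1$ leaves a passage with a good deviation and enters the next one with a bad deviation of smaller depth. This must be compensated by a good deviation of still smaller depth, so the class decreases. The last piece $T_{k,0}$ enters a much deeper passage, with the opposite orientation.

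\begin{prop}\label{levels}
Every passage of $p$ other than the central one has a \emph{level} $k\ge k_0$: for some $i$, its front side deviates at $e_{k,i}$, and its back side deviates at $b_{k,i+1}$ or $b_{k,*}$. For every $k$, the passages of level at least $k$ occur in $p$ with bounded gaps. The word $p$ is not periodic.
\end{prop}

\begin{proof}
Every non-central passage is introduced in some copy of $H_k$, or of a prefix of $H_k$, as the letter following a slot of some class $i$. Its front side therefore begins with $F_{k,i}$. It is followed by the next slot, which begins with $B_{k,i+1}$, or by a half of $G_{k-1}$ which begins with $B_{k,*}$. These prefixes contain no blanks, so later steps do not change them.

By induction, the passages of level at least $k$ cut every template of higher level into copies of the $T_{k,i}^{\pm1}$ and of $G_{k-1}^{\pm1}$. This gives the bounded gaps. Finally, only one passage of $p$ has infinite depth, so $p$ is not periodic.
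\end{proof}

We say that a word $\omega$ is \emph{$k$-correct within $l$ letters} of a passage if every subword of length $2m_k+1$ centred within $l$ letters of that passage occurs in $p$ or $p^{-1}$.

\begin{prop}\label{local}
Let $k\ge k_0+3$ and $l\ge4K\tau_k$. Suppose that $\omega$ is $k$-correct within $l$ letters of a passage, and that one side of this passage agrees with its ray for $m_k$ letters. Then, with front and back referring to level $k$:
\begin{enumerate}
\item[(i)] the front side begins with an instance of $T_{k,i}c_k$ for some $1\le i\le I_k$, or with $T_{k,0}c_k^{-1}$, or with $T_{k,0}^{-1}c_k^{-1}$;
\item[(ii)] if the back side deviates within $l$ letters and has depth less than $2\sigma_{k+1}$, then it deviates at $b_{k,*}$ or at some $b_{k,i}$, $1\le i\le I_k$. In the latter case it begins with an instance of $T_{k,i}^{-1}c_k^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
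We first describe how slots occur in $p^{\pm1}$. Let $j\ge k_0$ and $i\ge1$. Every occurrence of an instance of $c_j^{-1}T_{j,i}^{-1}c_j^{-1}$ is one of the slots of the construction: its first letter is a passage whose back side deviates at $b_{j,i}$, and by the proof of Proposition \ref{levels} such a passage precedes a slot of level $j$ and class $i$.

A slot is of one of three kinds. It is a \emph{reference slot}, filled as in $R_j$; or a \emph{flipped slot}, which differs from a reference slot at one of the blanks \eqref{order} of level $j+1$ or $j+2$; or a private slot. By the choice of names, its content tells which. Inspection of the definitions gives three rules.
\begin{itemize}
\item[(R1)] A reference slot of class $i<I_j$ is followed by a reference or flipped slot of class $i+1$.
\item[(R2)] A reference or flipped slot of class $i$ is preceded by $c_j$ and the reference slots of classes $0,\dots,i-1$, with their separating letters.
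\item[(R3)] Call \emph{anchors} the private slots, the reference slot of class $I_j$, and the slots flipped at a blank other than $b_{j+1,*}$. An anchor determines the template $T_{j+1,\cdot}$, $T_{j+2,\cdot}$ or $Z_{j+1}$ in which it lies, and its place there.
\end{itemize}
In $T_{k,i}$ consider the anchors of level $k-2$ in the halves of $G_{k-2}$ and, if $i\ge1$, the anchor of level $k-1$ in $B_{k,i}$. Two consecutive ones are separated by one letter, or by $Z_{k-2}$, or by $B_{k-1,*}$, together with at most two further letters. So they lie in a common subword of length less than $m_k$. By $k$-correctness and (R3), once $\omega$ contains one of these anchors, it follows an instance of $T_{k,i}$ from the first of them to the last. By repeated use of (R2), it follows this instance up to the passages at both ends.

Now consider the given passage. Its neighbourhood of radius $m_k$ occurs in $p^{\pm1}$. Both sides of a passage of level less than $k$ deviate within $\tau_{k-1}$ letters. So this occurrence is centred at a passage of level at least $k$, or at the central one. Consequently both sides of the given passage agree with their rays for $m_k$ letters.

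The front side thus begins with reference slots of level $k-2$, which go beyond all the blanks \eqref{order} of level $k-1$. By (R1), it continues with reference slots until it reaches a slot flipped at some $e_{k,i}$, or the reference slot of class $I_{k-2}$. Both are anchors, of $T_{k,i}$ and of $T_{k,0}^{-1}$ respectively. This proves (i).

The back side begins with the reference slots of level $k-1$ and classes $0$ and $1$. By (R1), it follows $R_{k-1}$ until a blank is flipped. The blanks $e_{k+1,i}$ and the last slot of $R_{k-1}$ have depth at least $2\sigma_{k+1}$. So in the situation of (ii) the flip is at $b_{k,*}$ or at some $b_{k,i}$, and in the latter case the flipped slot is an anchor of $T_{k,i}^{-1}$.
\end{proof}

Put $K_1=40C_0K$. We say that $\omega$ is \emph{admissible from level $k_1$} if, for every $k\ge k_1$ and every passage of depth $t\ge\sigma_k$:
\begin{itemize}
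\item[(A1)] $\omega$ is $k$-correct within $K_1t$ letters of the passage;
\item[(A2)] if one side is bad and has depth $t'$, then the other side is good and has depth less than $t'+\tau_{k-3}$.
\end{itemize}

\begin{prop}\label{force}
Let $k_1\ge k_0+3$. If $\omega$ is admissible from level $k_1$ and has a passage of depth at least $\sigma_{k_1}$, then it has passages of arbitrarily large depth.
\end{prop}

\begin{proof}
Let $k\ge k_1$, and suppose that $\omega$ has a passage of depth at least $\sigma_k$. We find one of depth at least $\sigma_{k+1}$. Note that $K_1\sigma_k=10K\tau_k$, so (A1) allows us to apply Proposition \ref{local} at such a passage, and also at the far end of any $T_{k,i}^{\pm1}$ adjacent to it.

Suppose that the front side of our passage begins with an instance of $T_{k,i}$, $i\ge1$. The back side of the passage at the far end deviates at $b_{k,i}$, and so it is bad. By (i), the front side of this new passage begins with an instance of some $T_{k,j}$, or with $T_{k,0}^{-1}$. In particular its depth is at least $\sigma_k$. By (A2) and \eqref{order}, its front side must begin with an instance of $T_{k,j}$ with $j<i$.

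Repeating this, we reach a passage whose front side begins with $T_{k,0}$. At the far end of $T_{k,0}$ there is a passage whose front side begins with $T_{k,0}^{-1}c_k^{-1}$, and whose depth is at least $\sigma_k$ by (ii). So in all cases of (i) we obtain a passage $D$ with these two properties. Let $t$ be its depth, and assume by contradiction that $t<\sigma_{k+1}$.

\medskip
\noindent\emph{Claim.} Every side of $D$ of depth at most $2t$ is bad.
\medskip

Such a side has a common prefix of length at most $2C_0t<\tau_{k+1}/2$ with its ray, so the deviation lies well inside the range given by (A1). For the back side the claim follows from (ii).

The front side follows $R_k$ up to the beginning of some slot of class $i\ge1$, and deviates in this slot or at the letter following it. Let $E$ be the passage just before the slot. Its front side deviates at $e_{k,i-1}$. Apply (ii) to its back side. This shows that $E$ has depth at least $\sigma_k$, and that there are three possibilities.

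If the back side of $E$ deviates at $b_{k,j}$ with $j<i$, then $E$ violates (A2).

If it deviates at $b_{k,i}$, then it begins with an instance of $T_{k,i}^{-1}c_k^{-1}$. So the front side of $D$ deviates from $R_k$ at a blank of a slot which meets the first $\tau_{k+1}$ letters. By the definition of $R_k$, this deviation is bad.

Otherwise the back side of $E$ agrees with its ray up to and including $b_{k,i}$. The slot of $R_k$ begins with $B_{k,i}$, in which this blank is flipped, so the front side of $D$ deviates exactly there. The flipped letter is the bad turn for a back side, hence the good turn for a front side. Since $\omega$ takes the other letter, the front side of $D$ is bad. This proves the Claim.

Thus $D$ has a bad side of depth $t$, and its other side is bad or has depth greater than $2t\ge t+\tau_{k-3}$. This contradicts (A2).
\end{proof}

\noindent{\bf Construction of the metric.} Let $\delta_k=e^{-C_1m_k}$. By mollification, choose smooth functions $U_k\colon\Sigma\to[0,1]$ which vanish on $\pi(X)$, are equal to $1$ at distance at least $\delta_k^2/2$ from $\pi(X)$, and satisfy $\|U_k\|_{C^j}=O_j(\delta_k^{-2j})$. For a small $\eta>0$ put
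$$U=\eta\sum_{k\ge k_0}e^{-\sqrt k\,m_k}\,U_k .$$
The series converges in $C^\infty(\Sigma)$.

On a collar of $\Sigma$ the hyperbolic metric is $dz^2+\cosh^2\!z\;g_\Sigma$. Put $\nu=1/(4C_0K_1)$. Choose a smooth even function $w$ with $w''>0$ which is equal to $\cosh z$ outside a small neighbourhood of $0$ and to $\cosh\nu z$ near $0$. It can be taken $C^1$-close to $\cosh$. The sectional curvatures of $dz^2+w^2g_\Sigma$ lie between $-w''/w$ and $-(1+w'^2)/w^2$, so they are negative. Let $\chi$ be a cut-off function supported in the collar and equal to $1$ near $0$. We define $g$ to be the hyperbolic metric outside the collar, and
$$g=dz^2+w(z)^2e^{-2\chi(z)zU(q)}g_\Sigma$$
at the point $(z,q)$ of the collar. For small $\eta$ this metric has negative curvature.

For $|z|\le z_1$, with $z_1$ small, we have $g=dz^2+e^{2\Phi}g_\Sigma$, where $\Phi=\log\cosh\nu z-zU(q)$. A unit speed geodesic $(z(s),q(s))$ in this region satisfies
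\begin{equation}\label{geo}
z''=(1-z'^2)\big(\nu\tanh\nu z-U(q)\big),\qquad \nabla_{q'}(e^{2\Phi}q')=-e^{2\Phi}|q'|^2\,z\,\nabla U(q).
\end{equation}
In particular the geodesics of $X$, among them $\gamma_*$, are geodesics of $g$.

\begin{prop}\label{signal}
If $z_1$ and $\eta$ are small, every complete geodesic $(z,q)$ of $g$ contained in $\{|z|\le z_1\}$ satisfies, for all $s,s'$,
\begin{equation}\label{harnack}
0\le z(s')\le e^{\nu|s-s'|}z(s),\qquad z(s)\ge\int_\re e^{-\nu|s-u|}\,U(q(u))\,du .
\end{equation}
Moreover, there is a geodesic of $\Sigma$, its \emph{shadow}, such that in the universal cover $q(s)$ is within $z(s)/100$ of the shadow, and the projection of $q(s)$ to the shadow moves with speed between $1/2$ and $2$.
\end{prop}

\begin{proof}
Since $z$ and $z''$ are uniformly small, so is $z'$. By \eqref{geo}, $z$ is strictly concave wherever it is negative. As it is bounded, $z\ge0$. Then \eqref{geo} gives $\nu^2z-z''\ge U(q)/2\ge0$. Both inequalities in \eqref{harnack} now follow from the formula
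$$z(s)=\frac1{2\nu}\int_\re e^{-\nu|s-u|}\,(\nu^2z-z'')(u)\,du .$$

The curve $q$ has speed close to $1$ and, by \eqref{geo}, geodesic curvature $\kappa\le z\,|\nabla U|$ in $\Sigma$. So its lift is uniformly $C^1$-close to a geodesic of $\HH^{n-1}$. In the hyperboloid model, parametrize the lift by arc length, and let $h$ be its scalar product with a unit vector orthogonal to the plane spanned by this geodesic. Then $h$ is bounded and $|h''-h|\le2\kappa$. The same integral formula, with $1$ in place of $\nu$, and the first inequality in \eqref{harnack} give $|h|\le C\|\nabla U\|_\infty\,z(s)$, where $C$ is absolute. The supremum of $|h|$ over the unit vector is the hyperbolic sine of the distance to the geodesic. The result follows for small $\eta$.
\end{proof}

\noindent{\bf Proof of the Main Theorem.}
By Proposition \ref{thin}, choose a point $q_0$ of $\gamma_*$ at which $X$ contains only the two vectors tangent to $\gamma_*$. Near $q_0$ we use coordinates $(s,r,u,z)$, where $(s,r)$ are the Fermi coordinates of \eqref{offset}, with origin at $q_0$, and $u\in\re^{n-3}$ is normal to $\HH^2$ in $\HH^{n-1}$. Let $Q$ be the closed box $|s|,|r|,|u|,|z|\le\epsilon_1$, and let $Q'$ be the open box of twice this size.

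If $\epsilon_1$ is small, every vector of $X$ based in $Q'$ belongs to a very deep passage. By Proposition \ref{levels}, \eqref{order} and \eqref{offset}, all sufficiently deep passages of $p$ have $r\ge0$ for $|s|\le1$. Therefore
\begin{equation}\label{oneside}
\pi(X)\cap Q\subset\{r\ge0,\ u=0,\ z=0\}.
\end{equation}
We also take $\epsilon_1$ so small that $Q'\subset\{|z|\le z_1\}$ and that every geodesic segment of length $2$ spends time less than $1/10$ in $Q'$.

Next we choose $k_1$ large and then $\epsilon_0>0$ small, as required below. Let $V$ be the open $\epsilon_0$-neighbourhood of $\pi(X)$ in $N$. For $f\in C^1(N,\re)$ put $\mu_f=\max_{|s|\le\epsilon_1}f(s,0,0,0)$. Let $\mathcal U$ be the set of functions such that:
\begin{enumerate}
\item[(U1)] $-2<\partial_rf<-1$, $\ |\partial_uf|<1$ and $\partial_zf>1$ on $Q$;
\item[(U2)] $f<\mu_f$ on $\pi(X)\setminus\operatorname{int}Q$;
\item[(U3)] $f>\mu_f$ on $N\setminus(V\cup Q')$.
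\end{enumerate}
These are strict inequalities on compact sets, so $\mathcal U$ is open. It is nonempty. Indeed, by \eqref{oneside} the function $\frac32(z-r)-s^2$ is negative on $\pi(X)\cap\partial Q$, so it extends from $Q$ to a smooth function satisfying (U2) and (U3), with $\mu_f=0$.

Fix $f\in\mathcal U$, and let $\mu_f=f(s_f,0,0,0)$. By \eqref{oneside}, (U1) and (U2),
$$m_f(\gamma_*)=\max_{\pi(X)}f=\mu_f .$$
Let $\gamma=(z,q)$ be any geodesic with $m_f(\gamma)\le\mu_f$. By (U3) it stays in $V\cup Q'$, so Proposition \ref{signal} applies to it. It visits $V$ in every unit interval of time, and hence $0\le z\le2\epsilon_0$ everywhere. More than half of each unit segment of its shadow is within $O(\epsilon_0)$ of $\pi(X)$. By Proposition \ref{thin}, all vectors tangent to the shadow are within $O(\sqrt{\epsilon_0})$ of $X$.

For small $\epsilon_0$, the shadow therefore lies in $\Omega$ and is coded by a word $\omega$. By (E), all subwords of $\omega$ of a prescribed large length occur in $p^{\pm1}$. By the bounded gaps in Proposition \ref{levels}, $\omega$ has a passage of depth at least $\sigma_{k_1}$.

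\medskip
\noindent\emph{Claim.} If $k_1$ is large, $\omega$ is admissible from level $k_1$.
\medskip

Consider a passage of depth $t\ge\sigma_k$, where $k\ge k_1$. There the shadow crosses $\{s=s_f\}$ at a point $(s_f,r_0,0,0)$, with $r_0$ given by \eqref{offset}. The geodesic $\gamma$ crosses it at a point $(s_f,r,u,z)\in Q$ with $|r-r_0|+|u|\le z/4$. Put $\phi(r)=-2r$ for $r\ge0$ and $\phi(r)=-r$ for $r\le0$. By (U1),
$$0\ \ge\ f(s_f,r,u,z)-\mu_f\ \ge\ \phi(r)-|u|+z\ \ge\ \phi(r_0)+z/2 .$$
Since $z\ge0$, we conclude that
\begin{equation}\label{key}
r_0\ge0\qquad\text{and}\qquad z\le4r_0=O(e^{-t}).
\end{equation}
As $\tau_{k-3}\to\infty$, the first inequality and \eqref{offset} give (A2).

Suppose that (A1) fails. Then some subword of length $2m_k+1$, centred within $K_1t$ letters of the passage, does not occur in $p^{\pm1}$. By (E), the vector marked by its middle letter is at distance at least $\delta_k$ from $X$. Let $s_1$ be the corresponding time on $\gamma$. It differs from the time of the passage by at most $2C_0K_1t+O(1)$. So \eqref{harnack}, \eqref{key} and the choice of $\nu$ give
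\begin{equation}\label{upper}
z(s_1)=O(e^{-t/2})=O(e^{-\sigma_k/2}).
\end{equation}
Since $m_k=o(\sigma_k)$, it follows that $z=o(\delta_k^2)$ on $[s_1,s_1+2]$. By Proposition \ref{thin}, the curve $q$ is then at distance at least $\delta_k^2/2$ from $\pi(X)$ on a subset of this interval of measure at least $1/4$. On this subset $U(q)\ge\eta e^{-\sqrt k\,m_k}$. Hence \eqref{harnack} gives
$$z(s_1)\ge\frac\eta8\,e^{-\sqrt k\,m_k}.$$
But $\sqrt k\,m_k=20K\tau_k/\sqrt k=o(\sigma_k)$, so this contradicts \eqref{upper} for large $k$. None of the implied constants depends on $f\in\mathcal U$, on $\gamma$ or on $\epsilon_0$. This proves the Claim.
\medskip

By Proposition \ref{force}, $\omega$ has passages whose depths tend to infinity. At these passages $z\to0$, by \eqref{key}. By Proposition \ref{signal}, the corresponding time shifts of $\gamma$ converge, up to orientation, to $\gamma_*$. Thus $\gamma_*$ or its reverse lies in the orbit closure of $\gamma$, and $m_f(\gamma)\ge m_f(\gamma_*)=\mu_f$. This shows that $\min M(f,g)=\mu_f$. It also proves (b), because $\gamma_*$ is not closed, by Proposition \ref{levels}.

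For any geodesic $\gamma$, a geodesic $\gamma'$ in its $\omega$-limit set satisfies $\ell_f(\gamma)\ge m_f(\gamma')\ge\mu_f$. Since $\ell_f(\gamma_*)\le\mu_f$, we obtain $\min L(f,g)=\mu_f$, which completes the proof of (a).

Finally, $X$ is a compact invariant set of the geodesic flow of $g$, which is Anosov. By the Anosov closing lemma, applied to a recurrent orbit in $X$, there are closed geodesics $\gamma_j$ contained in arbitrarily small neighbourhoods of $X$. Their values $\ell_f(\gamma_j)=m_f(\gamma_j)$ belong to both spectra and are larger than $\mu_f$ by (b). They converge to $\max_{\pi(X)}f=\mu_f$. This proves (c).
\qed

\begin{thebibliography}{HLMXZ}

\bibitem[BO]{BO} R.~L. Bishop and B.~O'Neill, Manifolds of negative curvature, \emph{Trans. Amer. Math. Soc.} 145 (1969), 1--49.

\bibitem[CMM]{CMM} A.~Cerqueira, C.~Matheus and C.~G. Moreira, Continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra, \emph{J. Mod. Dyn.} 12 (2018), 151--174.

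\bibitem[Co]{Co} G.~Contreras, Ground states are generically a periodic orbit, \emph{Invent. Math.} 205 (2016), 383--412.

\bibitem[CF]{CF} T.~W. Cusick and M.~E. Flahive, \emph{The Markoff and Lagrange Spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

\bibitem[GMRS]{GMRS} R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev, Widths of subgroups, \emph{Trans. Amer. Math. Soc.} 350 (1998), 321--329.

\bibitem[HP]{HP} S.~Hersonsky and F.~Paulin, Diophantine approximation for negatively curved manifolds, \emph{Math. Z.} 241 (2002), 181--226.

\bibitem[HLMXZ]{HLMXZ} W.~Huang, Z.~Lian, X.~Ma, L.~Xu and Y.~Zhang, Ergodic optimization theory for a class of typical maps, arXiv:1904.01915.

\bibitem[Ji]{Ji} T.~Jitsukawa, Malnormal subgroups of free groups, in \emph{Computational and Statistical Group Theory}, Contemp. Math. 298, Amer. Math. Soc., 2002, 83--95.

\bibitem[Ka]{Ka} I.~Kapovich, A non-quasiconvexity embedding theorem for hyperbolic groups, \emph{Math. Proc. Cambridge Philos. Soc.} 127 (1999), 461--486.

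\bibitem[LM]{LM} D.~Lima and C.~G. Moreira, Phase transitions on the Markov and Lagrange dynamical spectra, arXiv:1801.04636.

\bibitem[Mi]{Mi} J.~J. Millson, On the first Betti number of a constant negatively curved manifold, \emph{Ann. of Math.} 104 (1976), 235--247.

\bibitem[Mo]{Mo} C.~G. Moreira, On the minima of Markov and Lagrange dynamical spectra, arXiv:1711.01565.

\bibitem[MR]{MR} C.~G. Moreira and S.~Roma\~na, On the Lagrange and Markov dynamical spectra for geodesic flows in surfaces with negative curvature, preprint, 2015.

\bibitem[PP]{PP} J.~Parkkonen and F.~Paulin, Prescribing the behaviour of geodesics in negative curvature, \emph{Geom. Topol.} 14 (2010), 277--392.

\bibitem[Ro]{Ro} R.~M. Robinson, Undecidability and nonperiodicity for tilings of the plane, \emph{Invent. Math.} 12 (1971), 177--209.

\bibitem[YH]{YH} G.~Yuan and B.~R. Hunt, Optimal orbits of hyperbolic systems, \emph{Nonlinearity} 12 (1999), 1207--1224.

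\end{thebibliography}

\end{document}
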